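\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\pd}[2]{\dfrac{\partial{#1}}{\partial{#2}}}

\title{An Elementary Proof of Lax Equivalence for Hyperbolic
Relaxation Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper gives a short proof of the theorem of Jin and Li that the
  slow variables of a stiffly well-posed linear hyperbolic relaxation
  system converge strongly to the solution of a strongly hyperbolic
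  reduced system. All the conclusions follow from one application of
  Duhamel's formula to a corrected slow variable. The same argument
  improves the error bound from $e^t \eps |\log \eps|$ to the sharp
  order $(1 + t) \eps$, and it does not need the additional stability
  assumption under which the former bound was obtained.
\end{abstract}

\section{Introduction}
We consider the initial value problem
\begin{equation}\label{eq}
  \pd{U}{t} + \sum_{j = 1}^d A_j \pd{U}{x_j} = \frac{1}{\eps} Q U,
  \quad U|_{t = 0} = U_0,
\end{equation}
for an $n$-vector function $U$ of $t \ge 0$ and $x \in \bR^d$. Here
$A_1, \ldots, A_d$ and $Q$ are constant real $n \times n$ matrices,
and $\eps > 0$ is the relaxation time. The source term may damp some
components of $U$, or make them oscillate, on the time scale $\eps$.
The problem is to determine what happens to the remaining components,
the slow variables, in the \textit{zero relaxation limit}
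$\eps \to 0$.

Much of the theory deals with damping. T.-P. Liu \cite{Liu} treated
$2 \times 2$ systems in one dimension, and W.-A. Yong
\cite{Yong1999,Yong2001} treated quasi-linear symmetrizable systems
under structural stability conditions. For constant coefficients,
J. Lorenz and H. J. Schroll \cite{LorenzSchroll} worked with stiff
well-posedness, an $L^2$ bound on the solutions that is uniform in
$\eps$. They obtained convergence to a strongly hyperbolic reduced
system when $Q$ has no nonzero imaginary eigenvalue. Z. Jin and R. Li
\cite{JinLi} showed that this restriction on $Q$ can be dropped for
the slow variables. Stability alone thus implies convergence, as in
the Lax equivalence theorem \cite{LaxRichtmyer}.

The proof in \cite{JinLi}, the only one of their full theorem that we
know, solves for the fast variables and estimates the resulting memory
kernel. It uses a sharpened Kreiss matrix theorem, Laplace inversion,
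a Riemann--Lebesgue lemma for matrix exponentials, a fixed-point
argument, and separate estimates at low and high frequencies.

A parallel line of work concerns semigroups whose generators contain a
large parameter. T. Kato \cite{Kato} proved the adiabatic theorem by
inverting the fast generator off its kernel and integrating by parts.
The same idea appears in the perturbed test functions of T. G. Kurtz
\cite{Kurtz}, and in the correctors used for fast singular limits of
hyperbolic equations \cite{Schochet}. Closest to the present paper,
D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio and K. Yuasa
\cite{Burgarth2019} extended Kato's method to matrix semigroups with
both damping and oscillation; see \cite{Burgarth2026} for
time-dependent generators.

This paper proves the whole theorem of Jin and Li with the simplest
instance of that classical idea. We subtract from the slow variable a
multiple of the fast variable, of order $\eps$, chosen to cancel the
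coupling between them. Duhamel's formula then expresses the error as
$\eps$ times a quantity that stiff well-posedness keeps bounded.
Letting $\eps \to 0$ in this identity proves that the reduced system
is strongly hyperbolic, and inserting that fact into the same identity
gives the convergence and its rate. We claim no novelty for the
correction itself. Our contribution is the observation that it
suffices, together with the sharp error estimate that results. No
result of the works cited above is used in the proof.

\Cref{sec:preliminaries} fixes the notation and states the theorem,
\Cref{sec:proof} contains the proof, and \Cref{sec:concl} concludes.
An example in Appendix~\ref{app:example}, which the proof does not
need, shows that the error estimate is sharp and covers systems
excluded from the earlier one.

\section{Preliminaries}
\label{sec:preliminaries}
We keep the terminology of \cite{JinLi}. The symbol $\norm{\cdot}$
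denotes the Euclidean norm and the induced matrix norm. A hat denotes
the unitary Fourier transform in $x$, and
$\norm{U_0}_{H^2} := \norm{(1 + |\xi|^2) \hat{U}_0}_{L^2}$.

\subsection{Stability conditions}
For $\xi \in \bR^d$ and $\eta \ge 0$, put
\begin{displaymath}
  L = L(\xi) := - i \sum_{j = 1}^d \xi_j A_j, \quad
  H = H(\xi, \eta) := L(\xi) + \eta Q.
\end{displaymath}
The solution of \cref{eq} is given by
$\hat{U}(t, \xi) = e^{H t} \hat{U}_0(\xi)$ with $\eta = \eps^{-1}$.

\begin{definition}[Stiff well-posedness]
  A set $\cF$ of square matrices is \textit{uniformly quasi-stable} if
  $\norm{e^{M t}}$ is bounded over all $M \in \cF$ and $t \ge 0$.
  \Cref{eq} is \textit{stiffly well-posed} if the matrices
  $H(\xi, \eta)$ form such a set, that is,
  \begin{equation}\label{eq:K}
    K := \sup \big\{ \norm{e^{H(\xi, \eta) t}} \,\big|\,
    \xi \in \bR^d, \ \eta \ge 0, \ t \ge 0 \big\} < + \infty.
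  \end{equation}
\end{definition}

\begin{remark}[Slow and fast variables]
  Under \cref{eq:K}, $e^{Q t}$ is bounded for $t \ge 0$. If
  $Q^2 z = 0$, then $e^{Q t} z = z + t Q z$, which forces $Q z = 0$.
  Hence $\bR^n = \ker Q \oplus \operatorname{ran} Q$. A constant
  change of basis preserves stiff well-posedness, so we may assume, as
  in \cite{JinLi}, that
  \begin{displaymath}
    Q = \begin{pmatrix} 0 & 0 \\ 0 & B \end{pmatrix}, \quad
    U = \begin{pmatrix} u \\ v \end{pmatrix}, \quad
    U_0 = \begin{pmatrix} u_0 \\ v_0 \end{pmatrix},
  \end{displaymath}
  with $B$ an invertible $r \times r$ matrix. The components $u$ and
  $v$ are the \textit{slow} and \textit{fast variables}. The
  corresponding blocks of $A_j$, $L$ and $H$ are written $A_{j,kl}$,
  $L_{kl}$ and $H_{kl}$. We take $0 < r < n$, since otherwise there is
  nothing to prove.
\end{remark}

\subsection{Main result}
The \textit{reduced system} is
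\begin{equation}\label{eq:reduced}
  \pd{\breve{u}}{t} + \sum_{j = 1}^d A_{j,11} \pd{\breve{u}}{x_j} = 0,
  \quad \breve{u}|_{t = 0} = u_0.
\end{equation}
Its solution has the Fourier transform $e^{L_{11} t} \hat{u}_0$. The
system is \textit{strongly hyperbolic} if the set
$\{ L_{11}(\xi) \mid \xi \in \bR^d \}$ is uniformly quasi-stable.

\begin{theorem}\label{thm}
  Let \cref{eq} be stiffly well-posed. Then \cref{eq:reduced} is
  strongly hyperbolic, and for all $T > 0$ and $U_0 \in L^2$,
  \begin{equation}\label{eq:convergence}
    \lim_{\eps \to 0} \, \sup_{0 \le t \le T}
    \norm{u(t, \cdot) - \breve{u}(t, \cdot)}_{L^2} = 0.
  \end{equation}
  Moreover, there is a constant $C$, depending only on the matrices
  $A_j$ and $Q$, such that for all $T > 0$, $\eps > 0$ and
  $U_0 \in H^2$,
  \begin{equation}\label{eq:rate}
    \sup_{0 \le t \le T}
    \norm{u(t, \cdot) - \breve{u}(t, \cdot)}_{L^2}
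    \le C (1 + T) \, \eps \, \norm{U_0}_{H^2}.
  \end{equation}
\end{theorem}

\begin{remark}[Relation to the theorem of Jin and Li]\label{rmk:JL}
  Theorem 3 of \cite{JinLi} asserts the strong hyperbolicity, the
  convergence at each $t > 0$, and the error bound
  $C e^t \eps |\log \eps| \, \norm{U_0}_{H^2}$ for small $\eps$. For
  the last assertion it also assumes that
  \begin{displaymath}
    \cF_2 := \big\{ H_{22}(\xi, \eta) \,\big|\,
    \xi \in \bR^d, \ \eta \ge 0 \big\}
  \end{displaymath}
  is uniformly quasi-stable. Since $1 + t \le e^t$, and
  $1 \le |\log \eps|$ for $\eps \le e^{-1}$, \Cref{thm} contains all
  three assertions, with no assumption on $\cF_2$.
\end{remark}

\begin{remark}[Relation to adiabatic theorems]
  Convergence at a fixed frequency can also be read off from
  \cite[Theorem 1]{Burgarth2019}, which describes the entire matrix
  $e^{H t}$. The proof of that theorem uses the full spectral
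  decomposition of $Q$. It integrates by parts for each imaginary
  eigenvalue and estimates the decaying part separately. The general
  error bound given there grows exponentially in $t |\xi|$, so it does
  not yield a rate for $H^2$ data. For quantum dynamical semigroups,
  where both evolutions are known in advance to be bounded,
  \cite[Remark 2]{Burgarth2019} gives a polynomial bound of the same
  type as \cref{eq:pointwise} below. Our argument amounts to keeping
  only the step for the eigenvalue zero, and letting that step also
  supply the bound on the limit evolution.
\end{remark}

\section{Proof of \texorpdfstring{\Cref{thm}}{Theorem 1}}
\label{sec:proof}
Throughout this section, \cref{eq} is stiffly well-posed and
$\eta = \eps^{-1}$.

\subsection{Basic idea in the proof}
Fix $\xi \in \bR^d$ and an arbitrary vector
$\hat{U}_0 = (\hat{u}_0, \hat{v}_0) \in \bC^n$. The two blocks of
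$\hat{U}(t) = e^{H t} \hat{U}_0$ satisfy
\begin{equation}\label{eq:ode}
  \hat{u}' = L_{11} \hat{u} + L_{12} \hat{v}, \quad
  \hat{v}' = \eps^{-1} B \hat{v} + L_{21} \hat{u} + L_{22} \hat{v}.
\end{equation}
The first equation differs from the reduced one by the term
$L_{12} \hat{v}$, which need not be small. However, multiplying the
second equation by $\eps L_{12} B^{-1}$ produces exactly this term,
and every other term then carries a factor $\eps$. We therefore
subtract the two equations.

\begin{lemma}\label{lemma:identity}
  Let $X := L_{12} B^{-1}$ and
  $f := L_{11} X \hat{v} - X (L_{21} \hat{u} + L_{22} \hat{v})$. Then,
  for $t \ge 0$,
  \begin{equation}\label{eq:identity}
    \hat{u}(t) - e^{L_{11} t} \hat{u}_0 = \eps \bigg[ X \hat{v}(t)
    - e^{L_{11} t} X \hat{v}_0
    + \int_0^t e^{L_{11} (t - s)} f(s) \,\rd s \bigg].
  \end{equation}
\end{lemma}

\begin{proof}
  By \cref{eq:ode}, the function $w := \hat{u} - \eps X \hat{v}$
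  satisfies
  \begin{displaymath}
    w' = L_{11} \hat{u} - \eps X (L_{21} \hat{u} + L_{22} \hat{v})
    = L_{11} w + \eps f.
  \end{displaymath}
  Duhamel's formula for $w$ is \cref{eq:identity}.
\end{proof}

Put $a := (\sum_j \norm{A_j}^2)^{1/2}$ and $b := \norm{B^{-1}}$. The
matrix $L$ and its submatrices have norm at most $a |\xi|$. Together
with \cref{eq:K}, this gives, for all $s \ge 0$ and $\eps > 0$,
\begin{equation}\label{eq:bounds}
  \norm{\hat{U}(s)} \le K \norm{\hat{U}_0}, \quad
  \norm{X} \le a b |\xi|, \quad
  \norm{f(s)} \le 2 K a^2 b |\xi|^2 \norm{\hat{U}_0}.
\end{equation}

\subsection{Strong hyperbolicity of the reduced system}

\begin{lemma}\label{lemma:reduced}
  For all $\xi \in \bR^d$ and $t \ge 0$, one has
  $\norm{e^{L_{11}(\xi) t}} \le K$.
\end{lemma}

\begin{proof}
  Fix $\xi$, $t$ and $\hat{u}_0 \in \bC^{n - r}$, and take
  $\hat{v}_0 = 0$. The matrix $e^{L_{11} s}$ is continuous in
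  $s \in [0, t]$ and does not depend on $\eps$. By \cref{eq:bounds},
  the bracket in \cref{eq:identity} therefore stays bounded as
  $\eps \to 0$. Hence
  \begin{displaymath}
    \norm{e^{L_{11} t} \hat{u}_0}
    = \lim_{\eps \to 0} \norm{\hat{u}(t)}
    \le K \norm{\hat{u}_0}. \qedhere
  \end{displaymath}
\end{proof}

\subsection{Convergence and error estimate}

\begin{proof}[Proof of \Cref{thm}]
  Strong hyperbolicity is \Cref{lemma:reduced}. Inserting that lemma
  and \cref{eq:bounds} into \cref{eq:identity}, we obtain
  \begin{equation}\label{eq:pointwise}
    \begin{aligned}
      \norm{\hat{u}(t) - e^{L_{11} t} \hat{u}_0}
      & \le \eps \big( 2 K a b |\xi| + 2 K^2 a^2 b \, t |\xi|^2 \big)
      \norm{\hat{U}_0} \\
      & \le C \eps (1 + t) (1 + |\xi|^2) \norm{\hat{U}_0},
    \end{aligned}
  \end{equation}
  where $C := 2 K a b (1 + K a)$. By \cref{eq:K} and
  \Cref{lemma:reduced}, the left-hand side is also at most
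  $2 K \norm{\hat{U}_0}$. Plancherel's theorem now gives
  \begin{multline*}
    \sup_{0 \le t \le T}
    \norm{u(t, \cdot) - \breve{u}(t, \cdot)}_{L^2}^2 \\
    \le \int_{\bR^d}
    \Big( \min \big\{ 2 K, \, C \eps (1 + T) (1 + |\xi|^2) \big\}
    \Big)^2 \norm{\hat{U}_0(\xi)}^2 \,\rd \xi.
  \end{multline*}
  For $U_0 \in L^2$, the integral tends to zero with $\eps$ by
  dominated convergence, which proves \cref{eq:convergence}. For
  $U_0 \in H^2$, bounding the minimum by its second entry proves
  \cref{eq:rate}.
\end{proof}

\section{Conclusions}
\label{sec:concl}
The theorem of Jin and Li follows from the single identity
\eqref{eq:identity}. The proof has the pattern of the classical Lax
theorem: the corrected variable $\hat{u} - \eps L_{12} B^{-1} \hat{v}$
satisfies the reduced equation up to a residual of order
$\eps |\xi|^2$, and stability turns this consistency into convergence.
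Damping and oscillation never have to be distinguished, because the
correction uses only the invertibility of $B$. The exponential
$e^{H_{22} t}$ never appears, which is why no assumption on $\cF_2$ is
needed.

\appendix
\section{Discussion of \texorpdfstring{\Cref{thm}}{Theorem 1}}
\label{app:example}
Take $d = 1$, $U = (u, v_1, v_2)$, and
\begin{displaymath}
  A_1 = \begin{pmatrix}
    0 & 1 & 0 \\ 1 & 0 & -1 \\ 0 & 0 & 0
  \end{pmatrix}, \quad
  Q = \begin{pmatrix}
    0 & 0 & 0 \\ 0 & -1 & 0 \\ 0 & 0 & -1
  \end{pmatrix}.
\end{displaymath}

\subsection{The assumption on the fast block}
For any $\eta \ge 0$, we have
$\hat{v}_2(t) = e^{- \eta t} \hat{v}_2(0)$, and the vector
$Y := (\hat{u} - \hat{v}_2, \hat{v}_1)$ satisfies
\begin{displaymath}
  Y' = M Y + \begin{pmatrix} \eta \hat{v}_2 \\ 0 \end{pmatrix}, \quad
  M := \begin{pmatrix} 0 & - i \xi \\ - i \xi & - \eta \end{pmatrix}.
\end{displaymath}
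Since $M + M^* \le 0$, we have $\norm{e^{M t}} \le 1$. As
$\int_0^t \eta e^{- \eta s} \,\rd s \le 1$, Duhamel's formula gives
\begin{equation}\label{eq:Y}
  \norm{Y(t)} \le \norm{Y(0)} + |\hat{v}_2(0)|.
\end{equation}
The system is thus stiffly well-posed. On the other hand,
\begin{displaymath}
  e^{H_{22}(\xi, 0) t} =
  \begin{pmatrix} 1 & i \xi t \\ 0 & 1 \end{pmatrix}
\end{displaymath}
is unbounded. The assumption on $\cF_2$ in \Cref{rmk:JL} therefore
does not follow from stiff well-posedness, and \cref{eq:rate} applies
to strictly more systems than the error estimate of \cite{JinLi}.

\subsection{Sharpness of the error estimate}
In the same system, take $u_0 \in L^2$ and $v_0 = 0$. Then $v_2 = 0$
and $\breve{u} = u_0$ at all times, and $|\hat{u}| \le |\hat{u}_0|$ by
\cref{eq:Y}. The equation
$\hat{v}_1' = - \eps^{-1} \hat{v}_1 - i \xi \hat{u}$ then yields
$|\hat{v}_1| \le \eps |\xi| |\hat{u}_0|$. Here $L_{11} = 0$,
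$X = (i \xi, 0)$ and $f = - \xi^2 \hat{u}$. By
\cref{eq:identity,eq:pointwise}, for fixed $\xi$ and $t > 0$,
\begin{displaymath}
  \frac{\hat{u}(t) - \hat{u}_0}{\eps}
  = i \xi \hat{v}_1(t) - \xi^2 \int_0^t \hat{u}(s) \,\rd s
  \longrightarrow - t \xi^2 \hat{u}_0 \quad \text{as } \eps \to 0.
\end{displaymath}
Fatou's lemma gives
\begin{displaymath}
  \liminf_{\eps \to 0} \, \eps^{-1}
  \norm{u(t, \cdot) - \breve{u}(t, \cdot)}_{L^2}
  \ge t \, \norm{\xi^2 \hat{u}_0}_{L^2},
\end{displaymath}
and the right-hand side is infinite if $u_0 \notin H^2$. Hence the
order $\eps$ in \cref{eq:rate} is optimal. At this order, neither the
linear growth in $T$ nor the requirement $U_0 \in H^2$ can be relaxed
in general.

\end{document}
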